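\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Tricritical Zeeman energy for superfluid to Mott-insulator phase transitions in spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equation of state of antiferromagnetic spin-1 bosons on the cubic lattice, near both edges of every Mott lobe with filling $n\ge2$. It is proved to be exact in a scaling limit with $U_2\ll J\ll U_0$, where $J$ is the hopping and $U_0$, $U_2$ are the spin-independent and spin-dependent interactions. No mean-field approximation is made. When superexchange is negligible, the limiting density jumps if and only if the quadratic Zeeman energy is below $\kappa_c(JU_2^2)^{1/3}$. The constant $\kappa_c$ comes from a three-body problem, which we solve at the upper lobe edges. Superexchange closes the first-order region at a Zeeman energy proportional to $U_0^{1/5}U_2^{4/5}$. Both scales are much larger than $U_2$, and both apply to odd as well as even fillings.
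\end{abstract}

\maketitle

Scalar bosons in an optical lattice pass continuously from a superfluid (SF) to a Mott insulator (MI)~\cite{Fisher,Greiner}. Antiferromagnetic spin-1 bosons can behave differently, because they form on-site singlets~\cite{Demler}. Mean-field (MF) calculations at zero field find first-order segments on the even Mott lobes, and on the $n=3$ lobe when the spin interaction is very weak~\cite{Kimura,Krutitsky,Yamamoto}. Jiang \emph{et al.} observed the associated hysteresis and heating with sodium in a cubic lattice~\cite{Jiang}. Guided by MF theory, they tied first-order transitions to even fillings and to quadratic Zeeman energies $q_B\lesssim U_2$. The accuracy of this picture has remained unclear. On the square lattice at $U_2=0.036U_0$, quantum Monte Carlo finds a first-order transition only up to $q_B\approx0.001U_0$, against $0.04U_0$ in MF theory~\cite{Parny}. Recent rigorous results concern scalar bosons: the limit of large coordination number~\cite{FPP}, the Gutzwiller functional~\cite{FLPP}, and the dilute lattice gas~\cite{MNW}. We know of no controlled determination of the tricritical field in three dimensions.

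In this paper, the tricritical field of the cubic lattice is located exactly in a strong-coupling scaling limit, through matching upper and lower bounds on the ground-state energy. The MI gains spin energy by creating virtual pairs of $m_F=\pm1$ atoms. Doped particles or holes scatter from these pairs and suppress them. This cost saturates with doping, so the dopants attract each other. The competition between spin and kinetic energy was identified at the MF level in Ref.~\cite{Kimura}, and is akin to Nagaoka ferromagnetism and phase separation in the $t$-$J$ model~\cite{Nagaoka,EKL}. We find that its outcome is set by $q_B^3/(JU_2^2)$ and $J^5/(U_0^3U_2^2)$, rather than by $q_B/U_2$. Throughout, the order of a transition refers to the limiting equation of state.

We use the spin-1 Bose-Hubbard model of Ref.~\cite{Jiang},
\begin{align}
H={}&-J\sum_{\langle ij\rangle,\alpha}(b_{i\alpha}^\dagger b_{j\alpha}+{\rm h.c.})+\frac{U_0}{2}\sum_i n_i(n_i-1)\notag\\
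&+\sum_i\Big[\frac{U_2}{2}(\vec S_i^{\,2}-2n_i)+q_Bn_i^\perp-\mu n_i\Big].
\end{align}
Here $\alpha=0,\pm$ labels $m_F$, and $n_i^\perp=n_{i+}+n_{i-}$. Let $\omega$ be the ground-state energy per site on an $L^3$ torus as even $L\to\infty$. Fix a filling $n\ge2$, take $\sigma=+1$ for the upper lobe edge or $\sigma=-1$ for the lower one, and put $m=\max(n,n+\sigma)$. We define $\epsilon$, $\kappa$ and $\lambda$ by
\begin{align}
&\epsilon=(U_2/J)^{2/3},\qquad q_B=\kappa\epsilon J,\notag\\
&\mu=(m-1)U_0+\sigma(\lambda\epsilon J-6mJ-c_2J^2/U_0),
\end{align}
with $c_2=18n(n+1)+3(m^2-1)$. Thus $\lambda=0$ is the scalar lobe edge to second order in $J$~\cite{FM}. To the same order the scalar MI has energy
\[
\omega_0=\tfrac12U_0n(n-1)-\mu n-6n(n+1)J^2/U_0.
\]
From now on $J=1$, and $C,c$ denote positive constants.

At low energy each site holds $m-1$ or $m$ atoms. Let $\Omega$ be the state with $n$ atoms of $m_F=0$ on every site. We call a site with $n+\sigma$ atoms a \emph{defect}, with indicator $d_i$, and an $m_F=\pm1$ atom a \emph{magnon}. Their total numbers are $N$ and $N_\perp$. Two nonnegative operators act on this space:
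\begin{align}
\langle H_0\rangle&=\sum_{\langle ij\rangle}\Big[\sum_\alpha\|\Pi_{ij}(b_{i\alpha}-b_{j\alpha})\psi\|^2+2m\langle d_id_j\rangle\Big],\label{H0}\\
\langle H_{\rm ex}\rangle&=2\sum_{\langle ij\rangle}\sum_{\alpha<\beta}\|(b_{i\alpha}b_{j\beta}-b_{i\beta}b_{j\alpha})\psi_{ij}\|^2.
\end{align}
Here $\Pi_{ij}$ projects on $n_i=n_j=m-1$, and $\psi_{ij}=(1-d_i)(1-d_j)\psi$. Expanding the square shows that $H_0$ is the hopping plus $6mN$, while $H_{\rm ex}$ is the superexchange. In the occupation basis each squared norm is a sum of terms $|h\psi(c)-h'\psi(c')|^2$ with $h,h'>0$. There is one term for each \emph{move} $c\leftrightarrow c'$, that is, each hop or exchange.

A \emph{pair} consists of one magnon of each sign in $\Omega$. Let $f(r)$ be its amplitude, where $r\in\mathbb Z^3$ is the position of the $+$ magnon relative to the $-$ magnon. Let $F(z,r)$ be the amplitude for a pair together with a defect at relative position $z$. Summing the terms of $H_{\rm ex}$ and $H_0$ over moves, modulo translations, defines the forms $\langle f,K_{\rm ex}f\rangle$ and $\mathcal D(F)$. The three-body scattering operator $K$ on $\ell^2(\mathbb Z^3)$ is defined by
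\begin{equation}
\langle f,Kf\rangle=\inf_F\mathcal D(F),\label{K}
\end{equation}
where $F(z,r)-f(r)$ has finite support. It is bounded, as the choice $F=f$ shows. We also write $D(u)=\sum_{\langle zz'\rangle}|u(z)-u(z')|^2$ and $G=(-\Delta)^{-1}$. The infimum of $D(u)$ with $u(0)=0$ and $u\to1$ at infinity is $\gamma=1/G(0)\approx3.9568$~\cite{Watson}.

\textbf{Theorem.} \emph{Fix $n\ge2$, $\sigma$, $\kappa>0$ and $\lambda$. Let $\epsilon\to0$ with $J/(\epsilon U_0)\to\xi\in[0,\infty)$, and put $A=2\kappa+\xi K_{\rm ex}$. Then}
\begin{align}
&\frac{\omega-\omega_0}{J\epsilon^2}\longrightarrow\min_{\rho\ge0}\,[\Phi(\rho)-\lambda\rho],\label{main}\\
&\Phi(\rho)=\gamma m\rho^2-n(n-1)\langle\delta_0,(A+\rho K)^{-1}\delta_0\rangle.\notag
\end{align}
\emph{The same limit holds at zero magnetization.}

We draw the consequences before giving the proof. Since $\omega$ is concave in $\mu$, the scaled doping $\sigma(\langle n_i\rangle-n)/\epsilon$ converges to the minimizer $\rho$ whenever that is unique. Let $\nu$ be the spectral measure of $A^{-1/2}KA^{-1/2}$ in the vector $A^{-1/2}\delta_0$. Then
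\[
s(\rho)\equiv\frac{\Phi(\rho)-\Phi(0)}{\rho}=\gamma m\rho+n(n-1)\int\frac{x\,d\nu(x)}{1+\rho x}
\]
is convex, and $\Phi''$ is nondecreasing. Both $s'(0)$ and $\Phi''(0)/2$ equal $\gamma m(1-\mathcal T)$, where
\begin{equation}
\mathcal T=\frac{n(n-1)}{\gamma m}\langle\delta_0,A^{-1}KA^{-1}KA^{-1}\delta_0\rangle.\label{T}
\end{equation}
If $\mathcal T\le1$, then $\Phi$ is strictly convex, and $\rho$ grows continuously from zero at $\lambda_s=s(0)$. If $\mathcal T>1$, then $s$ has a unique minimum at the positive root $\rho_*$ of
\[
n(n-1)\int\frac{x^2\,d\nu(x)}{(1+\rho_*x)^2}=\gamma m.
\]
In this case $\rho$ jumps from $0$ to $\rho_*$ at $\lambda_c=s(\rho_*)<\lambda_s$. There is no further jump, because $\Phi$ is strictly convex beyond $\rho_*$. Hence \emph{the transition is first order exactly when $\mathcal T>1$}. For $\xi=0$ this means $q_B<q_c$, with
\begin{equation}
q_c=\kappa_c(JU_2^2)^{1/3},\quad \kappa_c^3=\frac{n(n-1)\|K\delta_0\|^2}{8\gamma m}.\label{qc}
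\end{equation}

To evaluate these formulas, we note that the infimum in Eq.~\eqref{K} is unchanged if we admit every $F$ with
\begin{equation}
\sum_r\|F(\cdot,r)-f(r)\|_6^2<\infty.\label{adm}
\end{equation}
Indeed, let $E=F-f$ have finite $\mathcal D$. Moves on bonds without magnons keep $r$ fixed. The other moves are bounded in number for each $r$, so they contribute at most $C\sum_r\|E(\cdot,r)\|_6^2$. We can therefore truncate $E$ to finitely many $r$ with arbitrarily small error. A cutoff $\theta(z/R)$ then makes the support finite. Its error vanishes as $R\to\infty$ by H\"older's inequality, since its gradient is bounded in $\ell^3$.

Now let $w$ be the number of ways to pick two distinct atoms, one on the site of each magnon. It equals $w_r=n^2-n\delta_{r0}$ when no defect sits on a magnon. Write $f=\sqrt{w_r}\,g(r)$ and $F=\sqrt w\,g(z,r)$. Exchanging a magnon with an $m_F=0$ atom contributes at least $2n^2(n-1)|g(r)-g(r')|^2$. A hop contributes $mw'$ times the squared difference of $g$, where $w'$ counts the ways to pick the stationary magnons among the stationary atoms. The choice $g(z,r)=g(r)$ leaves only magnon hops, which have $w'\le n$. Each bond $rr'$ occurs once for each magnon, so
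\begin{equation}
\langle f,Kf\rangle\le2mnD(g)\le4n^2(n-1)D(g)\le\langle f,K_{\rm ex}f\rangle.\label{comp}
\end{equation}
Moreover $K\delta_0\ne0$. Otherwise $\mathcal D\to0$ along a minimizing sequence for $f=\delta_0$. Since $\mathbb Z^3$ with two sites removed is connected and transient, $g(z,r)\to g(r)$ for every $z$ off the magnons. A finite chain of hops leads from such a configuration with $r=0$ to one with $|r|=1$. This forces $g(0)=0$, a contradiction. Thus $\kappa_c>0$ at both edges of every lobe with $n\ge2$, whatever the parity of $n$.

At the upper edge $K$ has a closed form. There $w'=w_r$ for hops of $m_F=0$ atoms. A magnon hops only together with the defect, and has $w'=n$. If $g_\pm(r)$ denotes $g(z,r)$ with the defect on the $\pm$ magnon, then
\[
\mathcal D=m\sum_rw_rD(g(\cdot,r))+mn[D(g_+)+D(g_-)].
\]
At given $g_\pm$, the first sum is minimized by combining Green functions centered on the two magnons. The result is convex and symmetric in $g_\pm$, so we may take $g_+=g_-$. A deviation $t$ from $g(r)$ at both magnons costs $D=2t^2/\Gamma_r$, where $\Gamma_r=G(0)+G(r)$. This includes $r=0$. With the diagonal operators $\Gamma=(\Gamma_r)$ and $\mathsf w=(w_r)$, and $\Lambda=n\,\mathsf w^{-1/2}(-\Delta)\mathsf w^{-1/2}$, we obtain
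\begin{align}
\langle f,Kf\rangle&=2m\min_a[\langle a,\Lambda a\rangle+\langle f-a,\Gamma^{-1}(f-a)\rangle],\notag\\
K&=2(n+1)\Lambda(1+\Gamma\Lambda)^{-1}.\label{closed}
\end{align}
The inequality $D(g)\ge\gamma g(0)^2$ gives $K_{00}\ge2\gamma$. Since $G(0)>1/4$, the choice $a\propto\delta_0$ gives $K_{00}\le12(n+1)/(n+2)$, and $-\Delta\le12$ gives $\|K\|\le24(n+1)/(n+3)$. From $K_{00}^2\le\|K\delta_0\|^2\le\|K\|K_{00}$ we find $1.09<\kappa_c<1.40$ for $n=2$ and $1.43<\kappa_c<1.94$ for $n=3$. For large $n$, $K\to-2\Delta$ and $\kappa_c\sim(21n/\gamma)^{1/3}$.

Superexchange, which the site-decoupled MF theory omits, limits the first-order region at larger hopping. Equation~\eqref{comp} gives $\|A^{-1/2}KA^{-1/2}\|\le1/\xi$ and $\langle\delta_0,A^{-1}\delta_0\rangle\le1/(4n\gamma\xi)$. Together with $A\ge2\kappa$, this yields $\mathcal T\le C/\max(\kappa,\xi)^3$. The region $\mathcal T>1$ is thus bounded, and by continuity it contains points with $\xi>0$. The supremum $Q$ of $\kappa\xi^{1/5}$ over the region is therefore finite and positive. Since $\kappa\xi^{1/5}=q_B/(U_0^{1/5}U_2^{4/5})$, the first-order region of the limit extends up to
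\begin{equation}
q_{\max}=Q\,U_0^{1/5}U_2^{4/5},\label{qmax}
\end{equation}
at a hopping of order $U_0^{3/5}U_2^{2/5}$.

We now prove the theorem, starting with a Schrieffer-Wolff reduction~\cite{SW} whose error is controlled. Put $\eta=1/U_0=O(\epsilon)$. After the phase change $b_\pm\to ib_\pm$, the spin interaction is $U_2(\Theta-V)$. Here $V=\sum_i(V_i+V_i^\dagger)$ with $V_i=b_{i0}^{\dagger2}b_{i+}b_{i-}$, and $\Theta$ is a sum of diagonal on-site terms that vanish without magnons. Apart from the constant $L^3[U_0n(n-1)/2-\mu n]$, $H$ consists of the hopping $T$, the spin and Zeeman terms, and
\[
U_0W+\sigma(6m+c_2\eta-\lambda\epsilon)\sum_i(n_i-n),
\]
where $W=\sum_iW_i$ and $W_i=(n_i-m)(n_i-m+1)/2$.

Call a site high if $n_i\ge m+2$, and let $W_{\rm hi}$ be the part of $W$ on high sites. If a hop has a high site on its bond in one configuration, it has $W\ge1$ on that bond in the other. By the Cauchy-Schwarz inequality, these hops are bounded by $C\eta W+U_0W_{\rm hi}/4$. The spin terms on high sites are bounded by $U_0W_{\rm hi}/4$. For a lower bound we may delete both. This changes $\eta$ by $O(\eta^3)$ and leaves a coefficient of at least $U_0/3$ on high sites. All remaining off-diagonal terms are bounded.

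For a bond $b=ij$, let $P_b$ project on $W_i+W_j=0$, and put $Q_b=1-P_b$. Define
\[
S=\eta\sum_b\big[(W_i+W_j)^{-1}Q_bT_bP_b-{\rm h.c.}\big].
\]
Then $[S,U_0W]=-\sum_b(Q_bT_bP_b+{\rm h.c.})$. Also, $S$ conserves each spin population and creates no high site. Its terms are bounded and local, so the commutator series for $e^SHe^{-S}$ converges per site, uniformly in $L$. The series replaces $T$ by
\[
\sum_b(P_bT_bP_b+Q_bT_bQ_b)+\eta H_2+\eta^2H_3,
\]
with an error $O(\eta^3+\eta U_2)=o(\epsilon^2)$ per site.

Only the compression to $W=0$ matters. For an upper bound we use states $e^{-S}\psi$ with $W\psi=0$. For a lower bound, take a translation-invariant state with $\langle W_i\rangle=p$, and reset every site with $W_i>0$ to its state in $\Omega$. This leaves $\langle P_bT_bP_b\rangle$ unchanged. Resetting and dropping $Q_bT_bQ_b$ cost at most $C(p+\eta\sqrt p)$ per site, while $U_0W$ supplies at least $U_0p/3$. The net loss is $O(\eta^3)$.

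Each term of $H_3$ contains three hops, which cannot restore all occupancies on a bipartite lattice. Its compression therefore lies between $\pm CN$, and only shifts $\lambda$ by $O(\epsilon)$. The compression of $H_2$ is that of $-TW^{-1}T$, with intermediate states $W>0$. A bond without defects contributes $-2n(n+1)$ plus its term in $H_{\rm ex}$. A lone defect in $\Omega$ removes six such bond energies and adds $-(m^2-1)/2$ on each of its bonds. It also hops with amplitude $-n(n+1)$ along 30 two-step paths. At zero momentum these contributions sum to $-c_2$. Hence
\[
H_2+c_2N=-6n(n+1)L^3+H_{\rm ex}+Y.
\]
The terms of $Y$ act on at most three sites, conserve the numbers of defects and magnons there, and vanish without defects. On one defect and no magnon, each is zero or a nonnegative Laplacian term. Thus $Y\ge-CZ$, where $Z$ counts the defects within distance 2 of a magnon or another defect. It remains to prove Eq.~\eqref{main} for the energy per site of
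\begin{align}
H_{\rm eff}={}&H_0+\eta(H_{\rm ex}+Y)-\lambda\epsilon N\notag\\
&+\kappa\epsilon N_\perp+\epsilon^{3/2}(\Theta-V).
\end{align}

For the upper bound, choose $\rho\ge0$, a real finitely supported $f$, and $F$ as in Eq.~\eqref{K}. Choose also an even function $F_2$ with $F_2(0)=0$ and $F_2-1$ finitely supported. A finite configuration is created by the product, over its excited sites, of the operators that take the state in $\Omega$ to the required state. Let $\mathcal A_1$ create a defect with amplitude $\sqrt\rho$, or a pair with amplitude $f(r)$, at any position. Choose $\mathcal A_2$ so that $(\mathcal A_2+\mathcal A_1^2/2)\Omega$ has amplitude $\rho F_2(z)$ on two defects at separation $z$, and $\sqrt\rho F(z,r)$ on a defect and a pair. Both operators have finite range. The trial state
\[
\Psi=e^{\mathcal A-\mathcal A^\dagger}\Omega,\qquad \mathcal A=\sqrt\epsilon\,\mathcal A_1+\epsilon\mathcal A_2,
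\]
has zero magnetization. Local expectations in it have commutator series in $\sqrt\epsilon$ that converge uniformly in $L$.

Write a bond term of $H_0$ as $O^\dagger O$. The operator $O$ annihilates $\mathcal A_1\Omega$ and all states without defects, and $\mathcal A_1^\dagger\mathcal A_1\Omega\propto\Omega$. Therefore
\[
\|O\Psi\|=\epsilon\|O(\mathcal A_2+\mathcal A_1^2/2)\Omega\|+O(\epsilon^{3/2}).
\]
The terms of $Y$ also annihilate $\Omega$ and $\mathcal A_1\Omega$, so their expectations are $O(\epsilon^{3/2})$. The other terms follow from $\sqrt\epsilon\,\mathcal A_1\Omega$ at leading order. The energy per site, divided by $\epsilon^2$, tends to
\[
m\rho^2D(F_2)+\rho\mathcal D(F)-\lambda\rho+\langle f,Af\rangle-2\sqrt{n(n-1)}f(0).
\]
Taking the infimum over $F_2$, $F$ and $f$ gives $\Phi(\rho)-\lambda\rho$.

For the lower bound we use Neumann boxes, as Lieb and Yngvason did for the dilute gas~\cite{LY}. Divide the torus into cubes of volume $v=\ell^3$, with $\epsilon v\to M$ fixed. Drop the nonnegative terms of $H_0$ and $H_{\rm ex}$ that join different cubes. Replace $Y$ by $-CZ$, and let $Z$ also count defects within distance 2 of a cube boundary. Let $E_N$ be the lowest energy of a cube with $N$ defects. We show that $E_N\ge0$ for $N>N_1(M)$, and that for each fixed $N$
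\begin{equation}
\liminf_{\epsilon\to0}\frac{E_N}{\epsilon}\ge M\Phi(N/M)-\Big(\lambda+\frac{\gamma m}{M}\Big)N.\label{box}
\end{equation}
Dividing by $\epsilon v$ and letting $M\to\infty$ then proves the theorem. Our tool is the standard Sobolev inequality on a cube,
\begin{equation}
\|u-\bar u\|_6^2\le CD(u),\label{sob}
\end{equation}
where $\bar u$ is the mean and $C$ does not depend on $\ell$. It implies $\sup|u-\bar u|^2\le CD(u)$ and $\|u-\bar u\|_2^2\le C\ell^2D(u)$.

First, we establish a priori bounds. We have $|\Theta|\le CN_\perp$, $Z\le N$ and $|\langle V\rangle|\le C(v\langle N_\perp\rangle)^{1/2}$. The energy of a cube is thus at least
\begin{equation}
\langle H_0\rangle+\epsilon\big(\tfrac\kappa2\langle N_\perp\rangle-CN-C_M\big).\label{apr}
\end{equation}
For a site $y$ put $\tau_y=n_y^\perp/n_y$ and $\phi_y(z)=\langle d_z\tau_y\rangle^{1/2}$. Put also $\chi_y(z)=\langle d_zd_y\rangle^{1/2}$ for $z\ne y$, and $\chi_y(y)=0$. Removing a random atom does not change the mean of $\tau_y$, so for every $y$
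\[
\sum_\alpha\|\tau_y^{1/2}\Pi_{ij}b_{i\alpha}\psi\|^2=m\langle\tau_y\mathbf 1_{n_i=m}\mathbf 1_{n_j=m-1}\rangle.
\]
The same identity holds with $d_y$ in place of $\tau_y$ when $y\ne i,j$. Apply the triangle inequality to each bond in Eq.~\eqref{H0}, and bound the bonds of $\chi_y$ at $y$ by the last term there. This gives
\begin{equation}
m\sum_yD(\chi_y)\le N\langle H_0\rangle,\quad m\sum_yD(\phi_y)\le k\langle H_0\rangle,\label{marg}
\end{equation}
the latter for states with at most $k$ magnons.

Since $\chi_y(y)=0$, Eq.~\eqref{sob} gives $\sup\chi_y^2\le CD(\chi_y)$. Summing over $y$ and $z$ yields $\langle H_0\rangle\ge c(N-1)/v$. Take $\ell$ to be a multiple of $j$ and apply this to $j^3$ subcubes, obtaining $\langle H_0\rangle\ge cj^3(N-j^3)/v$. For large fixed $j$, Eq.~\eqref{apr} then shows that $E_N\ge0$ for $N>N_1(M)$.

Now fix $N$. We may pass to a subsequence on which $E_N/\epsilon$ tends to its lower limit, and assume that limit finite. By Eq.~\eqref{apr}, the ground state $\psi$ has $\langle H_0\rangle=O(1/v)$ and $\langle N_\perp\rangle=O(1)$. Let $\psi'$ be its component with at most $k$ magnons, so that $\|\psi'\|^2=1-O(1/k)$. Both $H_0$ and $H_{\rm ex}$ conserve $N_\perp$, and it suffices to bound them in $\psi'$. Probabilities below refer to $\psi'$. Constants may depend on $M$ and $N$, and on $k$ unless $k$ is displayed. Since $\sum_{y,z}\phi_y(z)^2\le kN$, Eqs.~\eqref{sob} and \eqref{marg} give
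\begin{equation}
\sum_y\big(\sup\phi_y^2+\sup\chi_y^2\big)=O(1/v).\label{contact}
\end{equation}
A defect therefore lies within a fixed distance of a magnon or another defect with probability $O(1/v)$.

Second, we extract few-body amplitudes. For a finite configuration $c$, let $p_R(c)$ be the expected number of sites $i$ such that the window $i+[-R,R]^3$ lies in the cube and contains exactly $c$, translated by $i$. This number decreases with $R$. Along a diagonal subsequence, take $\epsilon\to0$ and then $R\to\infty$, and define the nonnegative functions
\begin{align*}
f(r)^2&=\lim p_R(\text{pair }r),\\
F(z,r)^2&=\lim v\,p_R(\text{pair }r,\text{ defect at }z),\\
F_2(z)^2&=\lim v\,p_R(\text{defects at $0$ and }z),
\end{align*}
with $F_2(0)=0$. They are finite by Eq.~\eqref{contact}. They do not depend on where the window is centered, because shifted windows of different sizes are nested.

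Fix finitely many moves between such configurations, inequivalent under translation. For large $R$, a move in the cube matches at most one of them, in at most one window. Sum the terms of a given move over all window positions and outside configurations. By the triangle inequality the result is at least $|hp_R(c)^{1/2}-h'p_R(c')^{1/2}|^2$. The last term of Eq.~\eqref{H0} supplies the six bonds of $F_2$ at the origin. Exhausting all moves, and counting the magnons in isolated pairs, we obtain
\begin{align}
\liminf v\langle H_0\rangle&\ge\mathcal D(F)+mD(F_2),\notag\\
\liminf\langle H_{\rm ex}\rangle&\ge\langle f,K_{\rm ex}f\rangle,\label{lsc}\\
\liminf\langle N_\perp\rangle&\ge2\|f\|^2.\notag
\end{align}

Third, we determine $F$ and $F_2$ at large $z$ when $N\ge1$. For a configuration $X$ of the cube with $N-1$ defects, let $u_X(z)$ be the amplitude of $\psi'$ for $X$ with one more defect at $z$. Set $u_X(z)=0$ if $z$ holds a defect or magnon of $X$. Bonds between unobstructed sites are controlled by $H_0$, and the others by Eq.~\eqref{contact}. Hence $\sum_XD(u_X)=O(1/v)$. By Eq.~\eqref{sob}, a defect then lies within a fixed distance of the boundary with probability $O(1/\ell)$. In particular, $\langle\psi,Z\psi\rangle=o(1)+O(1/k)$.

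Let $c$ be a pair or a single defect, and let $I_X$ be the set of window positions at which $X$ shows $c$. For $z$ in the window and off the sites of $c$,
\[
p_R(c,\text{defect at }z)=\sum_X\sum_{i\in I_X}|u_X(i+z)|^2.
\]
Let $\bar p_R$ be the same sum with $u_X$ replaced by $\bar u_X$. Minkowski's inequality and Eq.~\eqref{sob} bound the $\ell^6$ norm in $z$:
\[
\|p_R^{1/2}-\bar p_R^{1/2}\|_6^2\le C\sum_X|I_X|D(u_X).
\]
For a defect, $|I_X|\le N$. For pairs, $|I_X|$ summed over $r$ is at most $k$. The right side is thus $O(1/v)$, uniformly in $R$ and even after summing over $r$.

Next, $v|\bar u_X|^2$ differs from $\|u_X\|_2^2$ by at most $C\ell^2D(u_X)$, and these errors sum to $O(1/\ell)$. So $v\bar p_R$ is, up to $o(1)$, the expected number of ways to remove a defect and then find $c$ in a window. The defects avoid the magnons, each other and the boundary, except with probability $o(1)$. This number is therefore $Np_R(c)+o(1)$ for a pair, and $N(N-1)\|\psi'\|^2+o(1)$ for a defect. It follows that $F$ satisfies Eq.~\eqref{adm} with $\sqrt Nf$ in place of $f$; the values of $z$ on the magnons are covered by Eq.~\eqref{contact}. Likewise, $F_2$ approaches its limiting constant in $\ell^6$. Consequently
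\begin{align}
\mathcal D(F)&\ge N\langle f,Kf\rangle,\notag\\
D(F_2)&\ge\gamma N(N-1)[1-O(1/k)].\label{scat}
\end{align}

Fourth, we bound $\sum_i\langle\psi,V_i\psi\rangle$. The vector $V_i(\psi-\psi')$ has at least $k-1$ magnons, so by Cauchy-Schwarz these terms contribute $O(\sqrt{v/k})$. In $V_i\psi'$ we distinguish three cases at fixed $R$. Sites whose window leaves the cube contribute $O(\ell)$. Configurations whose window at $i$ contains exactly the pair $r=0$ contribute at most $[n(n-1)v\,p_R(\text{pair }0)]^{1/2}$. In all other configurations, the window still holds a defect or a magnon after $V_i$ acts. These contribute at most $C[R^3\langle N+N_\perp\rangle\langle N_\perp\rangle]^{1/2}=O(1)$. Letting $\epsilon\to0$ and then $R\to\infty$, we find
\[
\limsup\sqrt\epsilon\,\langle V\rangle\le2\sqrt{Mn(n-1)}f(0)+O(k^{-1/2}).
\]
Combining this with Eqs.~\eqref{lsc} and \eqref{scat} gives
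\begin{align*}
\liminf\frac{E_N}{\epsilon}\ge{}&\frac{\gamma mN(N-1)}{M}-\lambda N+\Big\langle f,\Big(A+\frac NMK\Big)f\Big\rangle\\
&-2\sqrt{Mn(n-1)}f(0)-O(k^{-1/2}).
\end{align*}
Minimizing over $f$ and letting $k\to\infty$ yields Eq.~\eqref{box}. This completes the proof.

In addition, Eq.~\eqref{box} gives a statement of metastability that is exact at small nonzero $\epsilon$. Take $U_0=\infty$ and $\kappa<\kappa_c$, on a torus tiled by the cubes. The MI is then a product of single-site ground states. By the upper bound with $\rho=0$, its energy per site is at most $\epsilon^2[\Phi(0)+o(1)]$. A cube with a fixed number $N\ge1$ of defects lies above the MI by at least
\[
\epsilon N\big[s(N/M)-\lambda-\gamma m/M-o(1)\big].
\]
For $\lambda<\lambda_c$ and large $M$, this is positive for all $N\le N_1$, so the MI is the exact ground state. For $\lambda_c<\lambda<\lambda_s$ and any given $N_0$, it is positive for $N\le N_0$ once $M$ is large. In this window, for small enough $\epsilon$, creating up to $N_0$ defects in any spin state raises the energy, although the true ground state has a nonzero density of defects. The MI thus gives way before any excitation of bounded charge becomes gapless.

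In conclusion, we have obtained the limiting equation of state of doped spin-1 Mott insulators on the cubic lattice, with its tricritical line, density jump and metastable window. The first-order region includes odd fillings and reaches $q_B\gg U_2$, as given by Eqs.~\eqref{qc} and \eqref{qmax}. The results have three limitations. At fixed small $\epsilon$ they confine the density change $\epsilon\rho_*$ to a range $o(\epsilon J)$ of $\mu$, but they neither prove a strict discontinuity nor exclude a jump of size $o(\epsilon)$ when $\mathcal T\le1$. Off-diagonal long-range order in the doped phase is not proved. Finally, the lobe tips lie outside the scaling regime. Near the tips in sodium, $J$ and $U_2$ are comparable, so the data of Ref.~\cite{Jiang} do not distinguish $(JU_2^2)^{1/3}$ from $U_2$. A gas with smaller $U_2/U_0$ would separate the two scales.

\begin{thebibliography}{17}
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
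\bibitem{Greiner} M. Greiner \emph{et al.}, Nature \textbf{415}, 39 (2002).
\bibitem{Demler} E. Demler and F. Zhou, Phys. Rev. Lett. \textbf{88}, 163001 (2002).
\bibitem{Kimura} T. Kimura, S. Tsuchiya, and S. Kurihara, Phys. Rev. Lett. \textbf{94}, 110403 (2005).
\bibitem{Krutitsky} K. V. Krutitsky, M. Timmer, and R. Graham, arXiv:cond-mat/0411326, for a related model with laser-coupled ground states.
\bibitem{Yamamoto} D. Yamamoto, T. Ozaki, C. A. R. S\'a de Melo, and I. Danshita, arXiv:1304.2578.
\bibitem{Jiang} J. Jiang, L. Zhao, S.-T. Wang, Z. Chen, T. Tang, L.-M. Duan, and Y. Liu, arXiv:1512.04550.
\bibitem{Parny} L. de Forges de Parny and V. G. Rousseau, arXiv:1801.00449.
\bibitem{FPP} S. Farhat, D. P\'erice, and S. Petrat, arXiv:2603.29562.
\bibitem{FLPP} S. Farhat, M. Lemm, D. P\'erice, and S. Petrat, arXiv:2612.31448.
\bibitem{MNW} N. Mokrza\'nski, M. Napi\'orkowski, and J. Wojtkiewicz, arXiv:2602.16566. The term $\gamma m\rho^2$ in Eq.~\eqref{main} is the hard-core case of the known scalar dilute-gas energy.
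\bibitem{Nagaoka} Y. Nagaoka, Phys. Rev. \textbf{147}, 392 (1966). For bosons, see E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. \textbf{89}, 220403 (2002).
\bibitem{EKL} V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. \textbf{64}, 475 (1990).
\bibitem{FM} J. K. Freericks and H. Monien, Phys. Rev. B \textbf{53}, 2691 (1996).
\bibitem{Watson} G. N. Watson, Q. J. Math. \textbf{10}, 266 (1939).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\bibitem{LY} E. H. Lieb and J. Yngvason, Phys. Rev. Lett. \textbf{80}, 2504 (1998).
\end{thebibliography}
\end{document}
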